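# A short proof that Cantor attractors of unimodal maps have measure zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Martens' theorem that Cantor attractors of $S$-unimodal maps have Lebesgue measure zero. The real bounds come from a single comparison of lengths, with no distinction between high and low returns. The same lemmas yield his theorems on the weak Markov and Markov properties.

## 1. Introduction

Can a Cantor attractor of an $S$-unimodal map have positive measure? Martens [M] showed that it cannot. We give a simpler proof of his theorem, in its strong form [M, Theorem 5.5], for every critical order and every combinatorial type.

**Theorem A.** *Let $f$ be $S$-unimodal with critical point $c$. If $\omega(c)$ is nowhere dense, then it has Lebesgue measure zero. Every Cantor attractor of $f$ equals $\omega(c)$, and so has measure zero.*

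The plan is to find gaps of $\omega(c)$ of definite relative size at arbitrarily small scales around $c$, and to pull them back to almost every point of $\omega(c)$. The difficulty lies in the real bounds, which provide small nice intervals containing their central domains with room to spare. In [M] these are obtained by finding Koebe space for the central branch, bounding its derivative, and treating high and low returns separately. The modern statement still has this form; see [LS, Theorem 3.2].

We look one level deeper instead. Let $V\supset V'\supset V''$ be successive central domains, with a non-central return to $V$. If $V''$ filled nearly all of $V$, the orbit of $V''$ would contain an interval shorter than its shortest one. This does not tell us which of the two levels has room, but either will do.

There is a second saving. In [M] the case of a non-minimal $\omega(c)$ requires the Markov property. Here it is handled by pulling back one fixed pair of gaps. As a result, the proof of Theorem A uses neither minimality, nor density estimates at $c$, nor any bound on distortion. From the Koebe principle it needs only the statement that space pulls back.

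The other two theorems of [M] follow from the same lemmas. They play no part in the proof of Theorem A.

**Theorem B.** *An $S$-unimodal map without periodic attractors has the weak Markov property.*

**Theorem C.** *An $S$-unimodal map without periodic attractors has the Markov property if and only if it has no Cantor attractor.*

Much of the framework is due to Martens. This includes nice intervals, Lemmas 2.2 and 2.3, the choice of $V$ in the proof of Theorem 3.1, and the idea of carrying a deepest piece of $\omega(c)$ back through $c$. We prove all of it here. The shortest interval argument is classical, and Lemma 3.2 is a form of the opening step of [M, Proposition 3.5]. What I have not seen elsewhere is its use in Corollary 3.3 and Theorem 3.1.

The identity of a Cantor attractor with $\omega(c)$ is due to Blokh and Lyubich [BL2]. The infinitely renormalizable case goes back to [G2] and [BL1]. Pulling back from a fixed scale is familiar from the study of non-persistent recurrence [L]. Extensions to smooth and multimodal maps, which we do not treat, are in [K], [V] and [SV].

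An appendix contains the definitions and the standard facts (F1)–(F4) that we use.

## 2. Nice intervals and pull-backs

From now on $f$ has no periodic attractor. The appendix shows that this costs nothing in Theorem A. In particular $c$ is not periodic. We write
$$x_i=f^i(x),\qquad O=\{c_i: i\ge0\},\qquad X=\omega(c).$$
The *entry time* of $x$ to a set is the least $s\ge0$ with $x_s$ in that set. The *return time* of $c$ is the least such $s\ge1$.

We say that the branch of $f^s$ at $x$ *covers* an open interval $T\ni x_s$ if $f^s$ maps some open interval around $x$ diffeomorphically onto $T$. Preimages under this diffeomorphism are called *pull-backs* at $x$.

**Lemma 2.1.** *Let $T\subset(0,1)$ be an open interval containing $x_s$, not covered by the branch of $f^s$ at $x$. Then there is $1\le j\le s$ with $c_j\in T$. If $x_0,\dots,x_{s-1}$ lie outside a symmetric interval $U$, then $j$ can be chosen so that $f^j$ is monotone on each half of $U$ and*
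$$f^j(\overline U)\subset[c_j,x_s]\subset T.$$

*Proof.* If $x_{s-j}=c$ for some $1\le j\le s$, there is nothing to prove. Otherwise, the maximal interval around $x$ on which $f^s$ is monotone has an endpoint $a$ with $f^s(a)\in T$. As $a\ne0,1$, we have $f^{s-j}(a)=c$ for some $1\le j\le s$. So $f^j$ maps $[c,x_{s-j}]$ monotonically onto $[c_j,x_s]\subset T$. If $x_{s-j}\notin U$, then $[c,x_{s-j}]$ contains the closure of a half of $U$. Both halves have the same image. ∎

A symmetric interval $V$ is *nice* if the orbit of $\partial V$ never enters $V$.

**Lemma 2.2.** *If $x$ has entry time $s$ to a nice interval $V$, then the branch of $f^s$ at $x$ covers $V$. All points of the pull-back $L$ have entry time $s$. In particular $L,f(L),\dots,f^s(L)=V$ are pairwise disjoint.*

*Proof.* If $V$ were not covered, Lemma 2.1 would give $f^j(\overline V)\subset V$, against niceness. For $i<s$, the interval $f^i(L)$ contains $x_i\notin V$ and contains no point of $\partial V$. So it misses $V$. ∎

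Suppose $c$ has return time $n$ to a nice interval $V$. Let $S$ be the pull-back of $V$ at $c_1$ by $f^{n-1}$. The symmetric interval $V'=f^{-1}(S)$ is the *central domain* of $V$. It lies in $V$, because points of $\partial V$ never enter $V$.

By Lemma 2.2, the intervals $f(V'),\dots,f^n(V')$ are pairwise disjoint. The last lies in $V$ and the others miss $V$. Since $f^n(\partial V')\subset\partial V$, we get
$$f^j(\partial V')\cap V=\emptyset\quad\text{for all }j\ge1.\tag{1}$$
In particular $V'$ is nice.

**Lemma 2.3.** *If $x$ has entry time $s$ to $V'$, then the branch of $f^s$ at $x$ covers $V$.*

*Proof.* Otherwise Lemma 2.1 gives $f^j(\overline{V'})\subset V$, against (1). ∎

**Lemma 2.4.** *There are arbitrarily small nice intervals.*

*Proof.* By (F2) there are points $z\neq c$ arbitrarily close to $c$ with $f^k(z)=c$ for some $k\ge1$. Then $f^k-\mathrm{id}$ changes sign between $z$ and $\tau(z)$, so there is a periodic point between them. The point of its orbit at which $f$ is largest bounds a nice interval inside $(z,\tau(z))$. ∎

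We shall recognize null sets as follows.

**Lemma 2.5.** *Let $Y$ be measurable. Suppose that for almost every $x\in Y$ there is $\delta>0$ such that, for arbitrarily large $s$, there are intervals $x\in M\subset T$ with these properties:*

1. *$f^s$ maps $T$ diffeomorphically onto a $\delta$-neighbourhood of $f^s(M)$;*
2. *some component $G$ of $T\setminus M$ meets $Y$ in a null set.*

*Then $|Y|=0$.*

*Proof.* By (F1), $|G|/|M|$ is bounded below. By (F2), the intervals $M\cup G$ shrink to $x$. So $x$ is not a density point of $Y$. ∎

## 3. Real bounds and the weak Markov property

Until the proof of Theorem B we assume that $c$ is recurrent. Thus $X=\overline O$ is a compact subset of $(0,1)$. The aim of the section is the following.

**Theorem 3.1.** *There are arbitrarily small nice intervals $V$ such that either $V'=V$ or*
$$|f(V)|\ge\tfrac{21}{20}\,|f(V')|.\tag{2}$$

For the next two statements, fix a small nice interval, with return time $n$ and central domain $U$. Put $U_i=f^i(U)$, and let $U_m$ be a shortest interval among $U_1,\dots,U_n$. Let $H\supset U$ be the symmetric interval with
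$$|f(H)|=\tfrac98\,|f(U)|.$$

**Lemma 3.2.** *The map $f^m$ is monotone on each half of $H$. The set $E=f^m(H\setminus U)$ is an interval adjacent to $U_m$, of length at most $\frac12|U_m|$.*

*Proof.* Let $T$ be the open interval concentric with $U_m$ and twice as long. It lies in $(0,1)$, since $c_m\in U_m$ and $|U_m|\le|U_1|$ is small. For $1\le j<m$, the interval $U_j$ is disjoint from $U_m$ and at least as long, so $U_j\not\subset T$.

By Lemma 2.1, the branch of $f^{m-1}$ at $c_1$ therefore covers $T$. By (F1) with $\delta=\frac12$, the pull-back of $T$ is a $\frac18$-neighbourhood of $U_1$. Hence it contains $f(H)$, and both assertions follow. ∎

**Corollary 3.3.** *For $0<j<n$, the interval $H$ cannot contain both $U_j$ and a point $z$ with $f^{n-j}(z)=c$.*

*Proof.* Suppose it does. The point $z\neq c$ is a turning point of $f^k$ for every $k>n-j$, so Lemma 3.2 gives $j+m\le n$. Since $U_j\subset H\setminus U$, we have $U_{j+m}\subset E$. Thus $U_{j+m}$ is shorter than $U_m$, a contradiction. ∎

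*Proof of Theorem 3.1.* Take any small nice interval and let $n$ be its return time. Let $V$ be the interior of the intersection of all nice intervals containing $c_n$. Then $V$ is nice. Also $c_n\notin\partial V$, because the orbit of $c_n$ returns to $V$. So $V$ is the smallest nice interval containing $c_n$, and its return time is $n$.

Suppose $V'\ne V$. Then $c_n\notin V'$, so the return time $n'$ of $c$ to $V'$ exceeds $n$. The pull-back of $V'$ at $c_n$ by $f^{n'-n}$ lies in $V$, since it cannot contain a point of $\partial V$. Hence $V$ contains a point $z$ with $f^{n'-n}(z)=c$. It also contains $f^n(V'')$, where $V''=(V')'$.

Apply Corollary 3.3 to the nice interval $V'$, with return time $n'$, central domain $U=V''$, and $j=n$. It gives $V\not\subset H$. Symmetric intervals are nested, so $H\subset V$ and
$$|f(V)|\ge\tfrac98\,|f(V'')|.$$
Since $(21/20)^2<9/8$, one of $V$ and $V'$ satisfies (2). ∎

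The same two statements deal with the first alternative of Theorem 3.1.

**Lemma 3.4.** *Let $U$ be a small nice interval with $U'=U$, and let $H$ be as above.*

1. *If $x$ has entry time $s$ to $U$, then the branch of $f^s$ at $x$ covers $H$.*
2. *One component of $H\setminus\overline U$ misses $X$.*

*Proof.* We have $U_n\subset U$. Also $c\in U_n$, for otherwise $f^n$ would map a half of $U$ monotonically into itself, against (F2). So each $U_j$ with $0<j<n$ contains a point $z$ with $f^{n-j}(z)=c$. By Corollary 3.3, none of these $U_j$ lies in $H$.

Suppose the first assertion fails. Lemma 2.1 gives $j\ge1$ such that $f^j$ is monotone on the halves of $U$ and $f^j(\overline U)\subset[c_j,x_s]\subset H$. Monotonicity forces $j\le n$, since $c\in U_n$. We have just excluded $j<n$. Finally, $j=n$ gives $f^n(\partial U)\subset[c_n,x_s]\subset U$, against niceness.

For the second assertion, note that any of $U_1,\dots,U_n$ that meets $E$ is longer than $E$ and disjoint from $U_m$. It therefore contains the endpoint of $E$ farther from $U_m$. So at most one of these intervals meets $E$.

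Now $c_i\in U_k$ whenever $i\ge1$ and $i\equiv k \pmod n$. If $c_i\in H\setminus U$, then $c_{i+m}\in E$, and this determines $i$ modulo $n$. Hence $O\cap(H\setminus U)$ lies in a single $U_j$ with $j<n$, and so on one side of $c$. ∎

The *weak Markov property* means the following. There are $K<\infty$ and arbitrarily small nice intervals $U$ such that almost every point lies in an interval that some iterate maps diffeomorphically onto $U$ with distortion at most $K$.

*Proof of Theorem B.* By (F3), almost every point enters every nice interval. By (F1), it suffices to find arbitrarily small nice $U$ whose first entry branches cover a $\delta$-neighbourhood of $U$, with $\delta$ fixed.

If $c$ is recurrent, Theorem 3.1, Lemmas 2.3 and 3.4, and (F4) provide them. If not, some symmetric interval contains no $c_j$ with $j\ge1$, and Lemmas 2.1 and 2.4 provide them. ∎

## 4. Gaps in the critical limit set

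We now turn the real bounds into gaps and prove Theorem A.

**Proposition 4.1.** *Suppose $c$ is recurrent and $X$ is nowhere dense. There are $\delta>0$ and arbitrarily small symmetric intervals $U\subset H$ such that:*

1. *$H$ is a $\delta$-neighbourhood of $U$;*
2. *a component of $H\setminus\overline U$ misses $X$;*
3. *if $x\in X$ and $c\in\omega(x)$, then for some $s$ we have $x_s\in\overline U$ and the branch of $f^s$ at $x$ covers $H$.*

*Proof.* If there are arbitrarily small nice $V$ with $V'=V$, use Lemma 3.4 and (F4). Otherwise there are arbitrarily small nice $V$ satisfying (2). By (F4), each of them is a $\delta_0$-neighbourhood of $V'$, with $\delta_0$ fixed.

We first find $\delta_1>0$ and, for arbitrarily large $N$, open intervals $M\subset T$ such that
$$\emptyset\ne O\cap T\subset M,\qquad f^N\text{ maps }T\text{ diffeomorphically onto a }\delta_1\text{-neighbourhood of }f^N(M).\tag{3}$$

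*Bounded Case: for every $V$ satisfying (2), the entry times to $V'$ of the points of $O$ are bounded.* Choose $x\in O$ with the largest entry time $N$. This is at least the entry time of $c_1$, so it tends to infinity as $V$ shrinks. Let $M\subset T$ be the pull-backs of $V'\subset V$ at $x$, given by Lemma 2.3.

Let $y\in O\cap T$ have entry time $k\le N$. If $k<N$, then $f^k(T)$ contains $y_k\in V'$ and $x_k\notin V'$. It therefore contains a point of $\partial V'$, which $f^{N-k}$ maps into $V$, against (1). So $k=N$ and $y\in M$.

*Unbounded Case: these entry times are unbounded for some $V$ satisfying (2).* Fix this $V$. As $X$ is nowhere dense, there are open intervals $V'\subset M_0\subset T_0\subset V$ such that $T_0\setminus M_0$ consists of two nondegenerate intervals missing $X$.

Take $x\in O$ with a large entry time $N$. Let $M\subset T$ be the pull-backs of $M_0\subset T_0$ at $x$, again given by Lemma 2.3. Then (3) holds because $O$ is forward invariant.

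In both cases, let $t\ge1$ be minimal with $c_t\in T$. Then $c_t\in M$, and by Lemma 2.1 the branch of $f^{t-1}$ at $c_1$ covers $T$. Let $\hat M\subset\hat T$ be the pull-backs of $M\subset T$ at $c_1$, and put
$$U=f^{-1}(\hat M),\qquad H=f^{-1}(\hat T).$$
The map $f^{t-1+N}$ is a diffeomorphism on $\hat T$. So $H$ is arbitrarily small by (F2), and the first assertion follows from (F1) and (F4). By (3) and invariance, $O\cap H\subset U$. Hence $X\cap H\subset\overline U$, which gives the second assertion.

For the third, let $s$ be the entry time of $x\in X$ to $H$. Then $x_s\in\overline U$. If the branch does not cover $H$, Lemma 2.1 gives $f^j(\overline H)\subset H$ for some $1\le j\le s$. The compact set $f^j(\overline H)$ then contains $c_j,c_{2j},\dots$. Since $x\in\omega(c)$, it contains one of $x_0,\dots,x_{j-1}$. This contradicts $s\ge j$. ∎

One more lemma identifies the attractor.

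**Lemma 4.2.** *Let $A$ be closed. Let $M\subset T$ be open intervals such that $T\setminus M$ consists of two nondegenerate intervals whose closures miss $A$. Let $Y$ be the set of points $x$ with $\omega(x)\subset A$ such that, for infinitely many $s$, $x_s\in M$ and the branch of $f^s$ at $x$ covers $T$. Then $|Y|=0$.*

*Proof.* Let $Y_k$ consist of the points of $Y$ whose orbits avoid $T\setminus M$ from time $k$ on. Then $Y=\bigcup_kY_k$. Pull-backs of $T\setminus M$ by $f^s$ with $s\ge k$ miss $Y_k$. So $|Y_k|=0$ by Lemma 2.5. ∎

*Proof of Theorem A.* Let $X$ be nowhere dense. If $c$ is not recurrent, no orbit in $X$ accumulates at $c$, so $|X|=0$ by (F3).

Suppose $c$ is recurrent. By (F3), almost every $x\in X$ has an orbit that accumulates at $c$ without hitting it. For such $x$, the time $s$ in Proposition 4.1 tends to infinity as $H$ shrinks. The pull-back at $x$ of the gap in $H\setminus\overline U$ misses $X$, by invariance. So Lemma 2.5, applied to the pull-backs of $\overline U\subset H$, gives $|X|=0$.

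Now let $A$ be a Cantor attractor. By (F3), $\overline O\subset A\subset[c_2,c_1]$. Suppose $y\in A\setminus\overline O$. Choose $y\in M\subset T$ as in Lemma 4.2, with $T\subset(0,1)$ missing $O$. By Lemma 2.1, the branch at every visit of an orbit to $T$ covers $T$. So Lemma 4.2 shows that $\{x:\omega(x)=A\}$ is null, a contradiction.

Hence $A=\overline O$. Since $A$ has no isolated point, $c$ is recurrent. Thus $A=X$ and $|A|=0$. ∎

## 5. The Markov property

For a nice interval $V$, put $V'=V$ if $c$ never returns to $V$. Call $s$ a *Markov time* of $x$ if $x_s\in V'$ and the branch of $f^s$ at $x$ covers $V$. Let $\mathcal M(V)$ be the forward invariant set of points with infinitely many Markov times. The map has the *Markov property* if $|\mathcal M(V)|=1$ for some $V$. By (F2) this agrees with [M, Definition 4.1].

*Proof of Theorem C.* Suppose $c$ is not recurrent. Take a nice $V$ to which $c$ never returns. Every visit to $V$ is then a Markov time, so $|\mathcal M(V)|=1$ by (F3). By Theorem A there is no Cantor attractor.

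From now on $c$ is recurrent. We note that $\mathcal M(V)\neq\emptyset$ forces $V'\ne V$. Indeed, two Markov times of one point give $f^k(V)\supset V$ for some $k\geq1$, because $V$ is nice. If $V'=V$, however, $f^k(V)$ either misses $V$ or lies in $f^n(V)\subsetneq V$, where $n$ is the return time.

Suppose $|\mathcal M(V)|=1$ and $A$ is a Cantor set. Choose $V'\subset M\subset T\subset V$ as in Lemma 4.2. That lemma shows that $A$ is not an attractor. For the converse, suppose there is no Cantor attractor.

*Cantor Case: $X$ is nowhere dense.* Then $X$ is a Cantor set, so $\omega(x)\ne X$ on a set of positive measure. By (F3), there is $\eta>0$ such that a positive measure set of orbits accumulate at $c$ and are infinitely often at distance more than $\eta$ from $X$.

By (F2), choose a nice $V$ all of whose pull-backs are shorter than $\eta$. Let $x_k$ be one of these distant points, with entry time $s$ to $V'$. The pull-back of $V$ at $x_k$ given by Lemma 2.3 misses $O$. By Lemma 2.1, $k+s$ is a Markov time of $x$. Thus $|\mathcal M(V)|>0$, and $V'\neq V$.

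Take a density point of $\mathcal M(V)$ belonging to this set. At its Markov times, the pull-backs of $V'$ shrink to it and are mapped onto $V'$ with bounded distortion, by (F1). So $\mathcal M(V)$ has full measure in $V'$.

Almost every $x$ therefore enters $V'$ at a point of $\mathcal M(V)$. The pull-backs of $V$ at that point eventually lie in $V'$, so by Lemma 2.2 they pull back further to $x$. Hence $|\mathcal M(V)|=1$.

*Interval Case: $X$ contains an interval.* In proving $|X|=0$ we used nowhere density only in the Unbounded Case, so that case must hold. Fix its interval $V$.

Take a point of $O$ with large entry time $N$ to $V'$, and let $T$ be the pull-back of $V$ there. Let $t\ge1$ be minimal with $c_t\in T$. By Lemma 2.1, the branch of $f^{t-1+N}$ at $c_1$ covers $V$. Continue from $c_{t+N}\in V$ to its first entry to $V'$. The pull-back of $V$ given by Lemma 2.3 lies in $V$, by niceness. So $c_1$ has arbitrarily large Markov times $r-1$.

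For such $r$, let $U\subset H$ be the preimages under $f$ of the pull-backs of $V'\subset V$ at $c_1$. As before, $H$ is arbitrarily small and is a $\delta$-neighbourhood of $U$, with $\delta$ fixed. It is nice, because $f^r(H)\subset V$ and $f^r(\partial H)\subset\partial V$.

The map $f^r$ sends each component of $H\setminus\overline U$ diffeomorphically onto a component $J$ of $V\setminus\overline{V'}$. Almost every point of $J$ enters $V'$. The corresponding pull-back of $V$ lies in $J$, by (1) and niceness. So almost every point of $H\setminus\overline U$ has a Markov time at least $r$. The same holds on every first entry pull-back of $H\setminus\overline U$.

Let $Y_k$ be the set of points with no Markov time $\ge k$. For $r\ge k$, these countably many pull-backs meet $Y_k$ in a null set. So almost every $x\in Y_k$ first enters $H$ at a point of $\overline U$. Lemmas 2.2 and 2.5 now give $|Y_k|=0$ for every $k$, that is, $|\mathcal M(V)|=1$. ∎

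## Appendix: Definitions and standard facts

A map $f:[0,1]\to[0,1]$ is *$S$-unimodal* if $f(0)=f(1)=0$, it has exactly one critical point $c$, it has negative Schwarzian derivative elsewhere, and $c$ is non-flat of some order $\alpha>1$. In particular $|Df(x)|\asymp|x-c|^{\alpha-1}$.

The involution $\tau\neq\mathrm{id}$ satisfies $f\circ\tau=f$. A *symmetric* interval is an open interval $(x,\tau(x))$, and $c$ divides it into two *halves*. We write $[a,b]$ regardless of the order of $a$ and $b$. An interval $T$ is a *$\delta$-neighbourhood* of $M\subset T$ if both components of $T\setminus M$ have length at least $\delta|M|$.

A *periodic attractor* is a periodic orbit whose basin has interior. A *Cantor attractor* is a Cantor set $A$ such that $\omega(x)=A$ on a set of positive measure. In [M] this is required for almost every $x$. The proofs above work with either definition.

The first three facts are classical and are also taken as known in [M].

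**(F1) Koebe principle** [MS, Chapter IV]. If $f^s$ maps $T$ diffeomorphically onto a $\delta$-neighbourhood of $f^s(M)$, where $M\subset T$, then $T$ is a $\frac{\delta^2}{1+2\delta}$-neighbourhood of $M$. Moreover, the distortion of $f^s$ on $M$ is at most $\left(\frac{1+\delta}{\delta}\right)^2$. This last bound is used only for Theorems B and C.

**(F2) No homtervals** [G1], [MS, Chapter IV]. If $f$ has no periodic attractor, there is no nondegenerate interval on which all iterates are monotone. By compactness, the largest length of an interval of monotonicity of $f^s$ tends to $0$. It also follows that $c_2<c<c_1$ and that $[c_2,c_1]$ is forward invariant.

**(F3) Typical orbits** [Mi], [MS, Chapter III]. Almost every orbit either converges to a periodic attractor or accumulates at $c$.

**(F4) Space passes through the fold.** For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $U\subset H$ are symmetric and $|f(H)|\ge(1+\varepsilon)|f(U)|$, then $H$ is a $\delta$-neighbourhood of $U$.

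*Proof of (F4).* Let $r<R$ be the distances from $c$ to the ends of $U$ and $H$ on one side. Then $|f(U)|\asymp r^\alpha$ and $|U|\asymp r$. Either $R\ge2r$, or
$$\varepsilon r^\alpha\lesssim|f(H)|-|f(U)|\lesssim(R-r)\,r^{\alpha-1}.$$
In both cases $(R-r)/|U|$ is bounded below. ∎

**Maps with a periodic attractor.** By Singer's theorem [S], every periodic attractor other than the fixed point $0$ has $c$ in the interior of its basin. If $c$ is in the interior of the basin of some periodic attractor, then $\omega(c)$ is finite. By (F3), almost every orbit then converges to a periodic orbit, so Theorem A is trivial.

The remaining possibility is that $0$ is the only periodic attractor and does not attract $c$. Let $[0,\beta)$ be its immediate basin. Then $\beta$ is fixed, $[\beta,\tau(\beta)]$ is forward invariant, and all orbits starting outside it converge to $0$. The restriction of $f$ to this interval is $S$-unimodal without periodic attractors, and Theorem A for $f$ follows from Theorem A for the restriction.
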